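# Sign and Magnitude of the Skewness of Height Fluctuations in $(1+1)$-dimensional VLDS Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The skewness $S$ of a surface obeying the Villain–Lai–Das Sarma (VLDS) equation is calculated by a renormalized expansion in the exponent of the noise spectrum. In the large-scale limit in $(1+1)$ dimensions we obtain $S=\mathrm{sgn}(\lambda_0)\left(\frac43-\frac{4\pi}{9\sqrt3}\right)\chi+O(\chi^2)$, where $\lambda_0$ is the nonlinear coefficient and $\chi$ is the roughness exponent. At the next order, the logarithm of the ratio of the steady-state skewness to the growth-regime skewness is $0.84\chi$. Published simulations, with $\chi\approx1$, give $0.85\pm0.09$. For white noise on a ring we prove that the second and third moments have weak-coupling expansions to all orders, uniformly in the ultraviolet cutoff, and that $S$ then has the sign of $\lambda_0$. The exact coefficients give the one-loop value $|S|=0.38$. The previous analytical value was $0.0441$ and the simulated value is $0.32\pm0.02$.

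## 1. Introduction

Universality classes of growing surfaces are distinguished by their scaling exponents and by the shapes of their height distributions. When relaxation occurs by surface diffusion, as in molecular beam epitaxy, the deterministic dynamics conserves volume. Villain [1] and Lai and Das Sarma [2] described such growth by

$$
\frac{\partial h}{\partial t}=-\nu_0\nabla^4h+\frac{\lambda_0}{2}\nabla^2(\nabla h)^2+\eta ,\tag{1}
$$

where $\eta$ is a centred Gaussian noise with covariance $2D_0\delta^d(\mathbf x-\mathbf x')\delta(t-t')$. One-loop renormalization group (RG) calculations [2, 3] give $\chi=(4-d)/3$, and Janssen [4] found a small two-loop correction. With $h$ measured from its spatial mean, the moments and the skewness are

$$
W_n=\langle h^n\rangle,\qquad S=W_3/W_2^{3/2}.\tag{2}
$$

Most of what is known about $S$ comes from simulations. Das Sarma *et al.* [5] reported $-0.1\pm0.15$. For conserved restricted solid-on-solid (CRSOS) models, Aarão Reis [6] obtained the steady-state values $0.32\pm0.02$ in $d=1$ and $0.19\pm0.02$ in $d=2$, together with $\chi=0.94\pm0.02$ in $d=1$. He also pointed out that $S$ changes sign with $\lambda_0$. Carrasco and Oliveira [7] found the smaller value $0.137(8)$ in the growth regime of a flat one-dimensional substrate.

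To our knowledge, the only analytical value is $S=-0.0441$, due to Singha and Nandy [8]. It is seven times smaller in magnitude than the simulated one. Their diagrams for $W_3$ begin at order $\lambda_0^3$, whereas $W_3$ begins at order $\lambda_0$.

On the mathematical side, Blömker and Hairer [9] constructed stationary solutions in $d=1$ with logarithmic moment bounds. Blömker, Flandoli and Romito [10] constructed ergodic Markov solutions. Neither work determines the skewness.

In this paper we give three results. The first two concern the large-scale limit and are derived by the perturbative RG. Following Yakhot and Orszag [11], we keep $d$ fixed and let the noise spectrum supply a small parameter. In $d=1$ we find

$$
S=\mathrm{sgn}(\lambda_0)\left(\frac43-\frac{4\pi}{9\sqrt3}\right)\chi+O(\chi^2),\tag{3}
$$

$$
\ln\left(S_{\rm steady}/S_{\rm flat}\right)=0.84\,\chi+O(\chi^2).\tag{4}
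$$

The third result is a theorem for white noise on a ring of length $L$:

$$
S=0.439\,\gamma+O(\gamma^3),\qquad \gamma=\frac{\lambda_0}{4\pi^2}\left(\frac{D_0L^3}{\nu_0^3}\right)^{1/2}.\tag{5}
$$

The white-noise equation at $L\to\infty$ has $\chi\approx1$ and $|\gamma|\to\infty$. The numbers we give for that limit, including $|S|=0.38$, come from truncated expansions. They carry no error bound.

The paper is arranged as follows. Section 2 sets up the renormalization scheme. Sections 3 and 4 calculate the second and third moments and derive equations (3) and (4). Section 5 proves equation (5) and obtains the one-loop value for white noise. Section 6 compares the results with earlier work.

## 2. Renormalization Scheme for Equal-Time Correlations

We write $\int_{\mathbf p}=\int d^dp/(2\pi)^d$. The Laplacian in equation (1) gives a factor $-k^2$ and the two gradients give $-\mathbf p\cdot(\mathbf k-\mathbf p)$, so that

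$$
\partial_th(\mathbf k)=-\nu_0k^4h(\mathbf k)+\frac{\lambda_0}{2}k^2\int_{\mathbf p}\mathbf p\cdot(\mathbf k-\mathbf p)\,h(\mathbf p)h(\mathbf k-\mathbf p)+\eta(\mathbf k).\tag{6}
$$

We take the noise spectrum to be $2D_0k^{4-d-\epsilon}$. White noise corresponds to $\epsilon=4-d$. The exponents for correlated noise were studied by Lam and Family [12].

Let $C$ and $B$ be the equal-time two- and three-point functions, with the momentum-conserving delta function removed. Itô's formula gives

$$
(\partial_t+2\nu_0k^4)\,C(k)=2D_0k^{4-d-\epsilon}+\lambda_0k^2\int_{\mathbf p}\mathbf p\cdot(\mathbf k-\mathbf p)\,B(\mathbf p,\mathbf k-\mathbf p,-\mathbf k),\tag{7}
$$

$$
\Big(\partial_t+\nu_0\sum_ik_i^4\Big)B(\mathbf k_1,\mathbf k_2,\mathbf k_3)=\lambda_0\sum_{\rm cyc}k_1^2\,(\mathbf k_2\cdot\mathbf k_3)\,C(k_2)C(k_3)+O(\lambda_0^3).\tag{8}
$$

The omitted term in equation (8) is $\lambda_0$ times an integral of the fourth cumulant, which is itself of order $\lambda_0^2$.

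### 2.1. Scale Elimination

At $\epsilon=0$ the lowest-order stationary solutions are $C=Ak^{-d}$, with $A=D_0/\nu_0$, and

$$
B=\frac{\lambda_0A^2}{\nu_0}\,\Phi,\qquad 
\Phi=\frac{\sum_{\rm cyc}k_1^{d+2}\,(\mathbf k_2\cdot\mathbf k_3)}{(k_1k_2k_3)^d\,(k_1^4+k_2^4+k_3^4)}.\tag{9}
$$

Consider a triad $(\mathbf p+\mathbf k/2,\,-\mathbf p+\mathbf k/2,\,-\mathbf k)$ with $k\ll p$. Expansion of the numerator gives

$$
\Phi\simeq\tfrac12\left[(d+2)\cos^2\vartheta-1\right]k^{2-d}p^{-d-2},\tag{10}
$$

where $\vartheta$ is the angle between $\mathbf k$ and $\mathbf p$. The angular average of the prefactor is $1/d$.

We insert this into equation (7) and integrate over the shell $\Lambda_0e^{-r}<p<\Lambda_0$. The result is

$$
\frac{\Delta C}{C}=-\frac{g\,r}{2d},\qquad g=K_d\frac{\lambda_0^2D_0}{\nu_0^3},\tag{11}
$$

where $K_d=S_d/(2\pi)^d$ and $S_d$ is the area of the unit sphere.

Each vertex carries a factor $k^2$. The noise generated by the shell is therefore $O(k^4)$ and does not renormalize $D_0$. Thus equation (11) means $\Delta\nu/\nu=gr/2d$. At $d=4$ this is the known coefficient $1/8$ [2].

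The vertex has no one-loop correction. To see this, impose a uniform tilt $\mathbf m$. It adds the purely dispersive term $\lambda_0\nabla^2(\mathbf m\cdot\nabla h)$ to the linearized equation. This leaves $C$ unchanged, so the shell adds no term proportional to $m^2$ to $\langle(\nabla h)^2\rangle$.

### 2.2. Flow Equation and Fixed Point

The running coupling $g(r)=K_d\lambda_0^2D_0\,\nu^{-3}(r)\,(\Lambda_0e^{-r})^{-\epsilon}$ obeys

$$
\frac{dg}{dr}=\epsilon g-\frac{3}{2d}g^2+O(\epsilon g^2,g^3).
$$

At its stable fixed point, $\nu(k)\propto k^{-\epsilon/3}$ to leading order. Hence

$$
C(k)=A(k)k^{-d},\qquad A(k)\propto k^{-2\chi},\qquad \chi=\frac\epsilon3+O(\epsilon^2),\qquad g^*=2d\chi+O(\chi^2).\tag{12}
$$

We use $\chi$ as the small parameter. In renormalized perturbation theory each additional loop costs a factor $g^*=O(\chi)$. Janssen's vertex correction [4] is contained in the error terms of equation (12).

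## 3. The Second Moment

We consider two geometries, each with an infrared length $\ell$:

- the steady state of a periodic system, with $\ell=L/2\pi$;
- growth from $h=0$ on an infinite substrate, with $\ell=(\nu t)^{1/4}$ and $\nu$ evaluated at the scale $\ell$.

Both have the same bulk form (12) for $k\ell\gg1$. The initial condition needs no additional counterterm. Any such term would contain the Laplacian of the response field, and is irrelevant by power counting.

We split the integrand of $W_2$ into the bulk power law restricted to $k\ell>1$ and a remainder. The first part gives

$$
\int_{1/\ell}^\infty\frac{dk}{k}\,(k\ell)^{-2\chi}=\frac1{2\chi}.
$$

The remainder decays as a power of $k\ell$, so it is finite at $\chi=0$ and can be evaluated there at lowest order. With $A_\ell=A(1/\ell)$ the bulk amplitude,

$$
W_2=K_dA_\ell\left[\frac1{2\chi}+c_2+O(\chi)\right].\tag{13}
$$

The constant $c_2$ is read off from the lowest-order moment at $\epsilon=0$. With an ultraviolet cutoff $\Lambda$, that moment is proportional to $\ln(\Lambda\ell)+c_2$.

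In $d=1$ the ring gives the harmonic sum. The flat substrate gives $\int^\Lambda(1-e^{-2\nu k^4t})\,dk/k$. Therefore

$$
c_2^{\rm steady}=\gamma_E,\qquad c_2^{\rm flat}=\tfrac14(\gamma_E+\ln2),\tag{14}
$$

where $\gamma_E$ is Euler's constant.

## 4. The Third Moment and Skewness

### 4.1. Calculation of the Bulk Amplitude

The third moment is $W_3=\int_{\mathbf k_1}\int_{\mathbf k_2}B$. Since $\Phi$ is homogeneous of degree $-2d$, this separates into a logarithmic integral over the size of the triad and an integral over its shape,

$$
J_d=\frac1{S_d}\int d^dk_2\;\Phi(\mathbf e,\mathbf k_2,-\mathbf e-\mathbf k_2),\qquad|\mathbf e|=1.\tag{15}
$$

By equation (10), the shape integral converges as a power whenever one side of the triangle becomes small. This persists at higher orders. A slow mode couples to fast ones only through $\nabla^2h$ and $(\nabla h)^2$ at leading order, and each carries two derivatives. The only pole in $\chi$ therefore comes from the size integral.

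At the fixed point,

$$
\frac{\lambda_0A^2}{\nu}=\mathrm{sgn}(\lambda_0)\left(\frac{g^*}{K_d}\right)^{1/2}A^{3/2}\propto k^{-3\chi}.
$$

Consequently

$$
W_3=\mathrm{sgn}(\lambda_0)\,(K_dA_\ell)^{3/2}\sqrt{g^*}\left[\frac{J_d}{3\chi}+O(1)\right].\tag{16}
$$

Dividing by the $3/2$ power of equation (13) and using $g^*\simeq2d\chi$, we obtain

$$
S=\mathrm{sgn}(\lambda_0)\,\frac{4\sqrt d}{3}\,J_d\,\chi+O(\chi^2).\tag{17}
$$

### 4.2. Skewness in One Dimension

Up to permutations and an overall sign, every triad has the form $(a,b,-a-b)$ with $a,b>0$. There are six such arrangements. The sum of fourth powers equals $2(a^2+ab+b^2)^2$, and equation (9) reduces to

$$
\Phi=\frac{ab}{(a^2+ab+b^2)^2}=\frac{f(x)}{k^2},\qquad f(x)=\frac{x(1-x)}{(1-x+x^2)^2},\tag{18}
$$

where $k=a+b$ and $x=a/k$. Every triad thus contributes with the sign of $\lambda_0$.

The three ranges $k_2<-1$, $-1<k_2<0$ and $k_2>0$ in equation (15) contribute equally. Hence $J_1=3j/2$, where

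$$
j=\int_0^1f(x)\,dx=\frac23-\frac{2\pi}{9\sqrt3}=0.26360.
$$

Equation (17) becomes $|S|=2j\chi+O(\chi^2)$, with $2j=0.527$. This is equation (3).

### 4.3. Steady State and Growth Regime

We use $k=a+b$ as the size of the triad and split the integral as in Section 3. The bracket in equation (16) then takes the form

$$
\left[J_1+O(\chi)\right]\left[\frac1{3\chi}+c_3+O(\chi)\right].
$$

The first factor is a bulk quantity and is the same in both geometries. It follows that

$$
|S|=2j\chi\left[1+\kappa\chi+3(c_3-c_2)\chi+O(\chi^2)\right],\tag{19}
$$

where $\kappa$ collects the bulk corrections. We do not calculate $\kappa$, because it cancels from the ratio of the two skewness values.

**Steady state.** On the ring, $a$ and $b$ are integers in units of $1/\ell$. The third moment is then proportional to $\sum_nR_n/n$, where $R_n=n^{-1}\sum_{a=1}^{n-1}f(a/n)$. Hence

$$
(c_3-c_2)^{\rm steady}=\sum_{n\ge1}\frac1n\left(\frac{R_n}{j}-1\right).
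$$

We have $R_1=0$, $R_2=2/9$ and $R_3=12/49$. For larger $n$, the Euler–Maclaurin formula gives $R_n=j-1/(6n^2)-1/(60n^4)+\dots$. Therefore

$$
(c_3-c_2)^{\rm steady}=-1-0.0785-0.0236-0.0254\simeq-1.128.\tag{20}
$$

**Growth regime.** We set $\nu=1$ and integrate equation (8) from $B=0$, using $C=A|k|^{-1}(1-e^{-2k^4t})$. Define

$$
(v_1,v_2,v_3)=\big(-x^2,\,-(1-x)^2,\,1\big),\qquad \Gamma_i=v_i^2,\qquad \Gamma=\sum_i\Gamma_i,
$$

so that $\sum_iv_i/\Gamma=f(x)$. With $(i,m,n)$ running over the cyclic orders of $(1,2,3)$,

$$
B=\lambda_0A^2k^2\sum_iv_i\int_0^tds\;e^{-\Gamma k^4(t-s)}\big(1-e^{-2\Gamma_mk^4s}\big)\big(1-e^{-2\Gamma_nk^4s}\big).
$$

We expand the product and integrate with the measure $k\,dk\,dx$. The constant term gives $f(x)\left[\ln(\Lambda\ell)+\frac14(\gamma_E+\ln\Gamma)\right]$. A term $e^{-\alpha k^4s}$ gives

$$
\int_0^\infty\frac{dk}{k}\,\frac{e^{-\alpha k^4t}-e^{-\Gamma k^4t}}{\Gamma-\alpha}=\frac{\phi(\alpha)}4,\qquad \phi(\alpha)=\frac{\ln(\Gamma/\alpha)}{\Gamma-\alpha}.
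$$

Subtracting $c_2^{\rm flat}$, we find $(c_3-c_2)^{\rm flat}=(4j)^{-1}\int_0^1F\,dx$, where

$$
F(x)=f\ln\frac\Gamma2+\sum_iv_i\left[\phi(2\Gamma_m+2\Gamma_n)-\phi(2\Gamma_m)-\phi(2\Gamma_n)\right].\tag{21}
$$

The function $F$ is symmetric about $x=1/2$, and its leading singular terms at $x=0$ are $(4x+6x^2)\ln x$. Direct substitution gives the following values.

| $x$ | $0$ | $1/8$ | $1/4$ | $3/8$ | $1/2$ |
|---|---|---|---|---|---|
| $F$ | $0$ | $-1.2137$ | $-1.7608$ | $-1.8820$ | $-1.8218$ |

The trapezoidal sum on $[0,1/2]$ is $-0.7209$. The Euler–Maclaurin end correction for the two singular terms is $-0.0215$. Thus $\int_0^1F\,dx=-1.485$, and

$$
(c_3-c_2)^{\rm flat}=-1.408.\tag{22}
$$

Equations (19), (20) and (22) give

$$
\ln(S_{\rm steady}/S_{\rm flat})=3(1.408-1.128)\chi+O(\chi^2),
$$

which is equation (4).

### 4.4. Skewness in Two and Four Dimensions

For $d\ge2$, put $x_i=k_i^2$ and let $\Delta$ be the area of the triangle. The measure in equation (15) is

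$$
\frac{(2\Delta)^{d-3}\,dx_2\,dx_3}{4Z_d},\qquad Z_d=\int_0^\pi\sin^{d-2}\vartheta\,d\vartheta .
$$

The function $\Delta^{d-3}\Phi$ has degree $-3$ in the $x_i$. The integral can therefore be moved from the plane $x_1=1$ to the plane $\sum_ix_i=3$, at the cost of a factor $3$.

On that plane we write $x_i=1+\sqrt s\cos(\theta+2\pi i/3)$, with $0\le s\le1$. Then $16\Delta^2=3(1-s)$ and $dx_2\,dx_3=(\sqrt3/4)\,ds\,d\theta$. Denoting the average over $\theta$ by a bar,

$$
J_d=\frac{3\sqrt3\,\pi}{8Z_d}\int_0^1ds\left[\tfrac34(1-s)\right]^{(d-3)/2}\overline\Phi .\tag{23}
$$

We have $\sum_ix_i^2=\frac32(2+s)$ and $\Pi\equiv x_1x_2x_3=1-\frac34s+\frac14s^{3/2}\cos3\theta$. The averages we need are

$$
\overline{\Pi^{-1}}=\frac4{(4-s)\sqrt{1-s}},\qquad \overline{\Pi^{-2}}=\frac{16(4-3s)}{(4-s)^3(1-s)^{3/2}}.
$$

For $d=2$, the numerator of $\Phi$ is $3\Pi-\frac92(1-s)$. This gives

$$
J_2=\frac32\int_0^1\frac{ds}{2+s}\left[\frac1{\sqrt{1-s}}-\frac6{4-s}\right],
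$$

and hence

$$
|S|=2\sqrt2\left[\frac{\ln(2+\sqrt3)}{\sqrt3}-\ln2\right]\chi+O(\chi^2)=0.190\,\chi+O(\chi^2).\tag{24}
$$

For $d=4$, the numerator is $\frac{15}2\Pi-\frac98(1-s)(8+s)$. We then find

$$
\sqrt{1-s}\;\overline\Phi=\frac{8(7s-4)}{(4-s)^3}=8\frac{d}{ds}\frac{s(s-1)}{(4-s)^2},
$$

so that $J_4=0$ exactly. For white noise in $d=4-\epsilon$, the skewness is therefore $O(\epsilon^2)$. The usual expansion about the upper critical dimension gives no information on $S$ at first order, which is a reason for keeping $d$ fixed.

## 5. White Noise on a Ring

We now take $d=1$ and white noise. We retain the modes $0<|k|\le N$ in units of $2\pi/L$, where $N=\lfloor\Lambda_0L/2\pi\rfloor\ge2$. Time is measured in units of $(L/2\pi)^4/\nu_0$ and height in units of $[D_0L^3/(2\pi)^4\nu_0]^{1/2}$. Equation (6) becomes

$$
dh_k=\Big[-k^4h_k+\frac\gamma2k^2\sum_{p+p'=k}pp'\,h_ph_{p'}\Big]dt+d\xi_k,\qquad\langle d\xi_k\,d\xi_{k'}\rangle=2\delta_{k+k',0}\,dt,\tag{25}
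$$

with $\gamma$ as in equation (5). We write the nonlinear term as $\gamma\mathcal N(h,h)$, where $\mathcal N(u,v)$ is the projection of $\frac12(u_xv_x)_{xx}$ on the retained modes. Norms use the measure $dx/2\pi$, and $\|\cdot\|$ is the $L^2$ norm.

Since $\int h_{xx}h_x^2\,dx=0$, the nonlinearity conserves $\|h\|^2$. The noise is nondegenerate. Equation (25) therefore has a unique stationary law, which has all moments and is reached from the flat state [13]. By uniqueness, this law is invariant under translation and reflection, and $\gamma\to-\gamma$ maps $h$ to $-h$.

### 5.1. Calculation of $W_2$ and $W_3$

For a triad, put $P=|k_1k_2k_3|$ and $q=\frac12\sum_ik_i^2$. Then

$$
\sum_ik_i^4=2q^2,\qquad\sum_ik_i^5=5k_1k_2k_3\,q.
$$

With $C=k^{-4}$ at lowest order, the discrete form of equation (8) gives

$$
B=\gamma\,\frac{k_1k_2k_3\sum_ik_i^5}{P^4\sum_ik_i^4}=\frac{5\gamma}{2P^2q}.\tag{26}
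$$

By equation (7), the correction to $W_2$ is $\frac\gamma6\sum B\sum_{\rm cyc}k_2k_3/k_1^2$, summed over all ordered triads. The cyclic sum equals $3-q^3/P^2$.

For the triad $(a,b,-a-b)$ we have $P=ab(a+b)$ and $q=a^2+ab+b^2$. Define

$$
w=2\sum_{k=1}^Nk^{-4},\qquad\sigma_1=\sum_{a,b}\frac1{P^2q},\qquad\sigma_2=\sum_{a,b}\frac{q^2}{P^4},
$$

where $a,b\ge1$ and $a+b\le N$. The following statement shows that this calculation is valid uniformly in the cutoff.

**Theorem.** *Let $n=2$ or $3$. There are coefficients $w_{n,i}(N)$, bounded in $N$ for each $i$, such that for every $m\ge0$*

$$
\Big|W_n-\sum_{i\le m}w_{n,i}\gamma^i\Big|\le C_m|\gamma|^{m+1}\qquad(N\ge2,\ |\gamma|\le1),
$$

*with $C_m$ independent of $N$. In particular,*

$$
W_2=w-\tfrac52(\sigma_2-3\sigma_1)\gamma^2+O(\gamma^4),\qquad W_3=15\sigma_1\gamma+O(\gamma^3).\tag{27}
$$

*There is a $\gamma_0>0$, independent of $N$, such that $S$ has the sign of $\lambda_0$ whenever $0<|\gamma|<\gamma_0$.*

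The proof occupies the next two subsections. There, $C$ and $C_p$ denote constants independent of $N$ and $\gamma$.

### 5.2. Bounds Independent of the Cutoff

We first show that, in the stationary state and for every $p\ge1$,

$$
\langle\|h\|^p\rangle\le C_p,\qquad\Big\langle\Big(\int_0^1\|h_x\|^4dt\Big)^p\Big\rangle\le C_p.\tag{28}
$$

We subtract a linear solution with a randomly chosen damping. This device is due to Da Prato and Debussche and is used for this equation in [10].

For $\beta=1,2,4,\dots$, let $Y$ solve $dY=-(\partial_x^4+\beta)Y\,dt+d\xi$ with $Y(0)=0$. The Gaussian variable $Y_x(x,t)$ has variance at most

$$
\sum_kk^2/(k^4+\beta)\le C\beta^{-1/4}.
$$

Hence $\langle\|Y_x(t)\|_4^p\rangle\le C_p\beta^{-p/8}$.

The difference $v=h-Y$ satisfies, for each realization,

$$
\frac12\frac{d}{dt}\|v\|^2+\|v_{xx}\|^2=\int\Big[\beta vY+\frac\gamma2v_{xx}\,(2v_xY_x+Y_x^2)\Big]\frac{dx}{2\pi}.
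$$

We use Hölder's and Young's inequalities, together with $\|v\|\le\|v_{xx}\|$ and $\|v_x\|_4\le C\|v\|^{3/8}\|v_{xx}\|^{5/8}$. They give

$$
\frac{d}{dt}\|v\|^2+\|v_{xx}\|^2\le C_0\|Y_x\|_4^{16/3}\|v\|^2+C_0\big(\beta^2\|Y\|^2+\|Y_x\|_4^4\big).\tag{29}
$$

Let $\beta_*$ be the smallest $\beta$ for which $C_0\int_0^1\|Y_x\|_4^{16/3}dt\le\frac12$. Markov's inequality gives $\mathrm{Prob}(\beta_*>\beta)\le C_p\beta^{-p}$ for every $p$.

Now take $\beta=\beta_*$. This is allowed because inequality (29) holds pathwise. Summing over the possible values of $\beta_*$ and using the Cauchy–Schwarz inequality, we see that $\|Y(1)\|$ and the time integral of the last term of (29) have all moments bounded.

Gronwall's inequality then yields

$$
\|h(1)\|\le e^{-1/4}\|h(0)\|+R,\qquad\langle R^p\rangle\le C_p.
$$

The variables $h(1)$ and $h(0)$ have the same law, and their moments are finite at fixed $N$. Minkowski's inequality therefore gives the first bound in (28).

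Inequality (29) now bounds all moments of $\sup_{[0,1]}\|v\|^2$ and of $\int_0^1\|v_{xx}\|^2dt$. The second bound in (28) follows from $\|v_x\|^4\le\|v\|^2\|v_{xx}\|^2$.

Let $O_n(h)=\int h^n\,dx/2\pi$, so that $W_n=\langle O_n\rangle$. We have $O_2=\|h\|^2$ and $|O_3|\le C\|h_x\|\,\|h\|^2$. Stationarity and (28) then give

$$
\langle O_n^2\rangle\le C\qquad(n=2,3).\tag{30}
$$

### 5.3. Estimate of the Remainder

Write $|u|_1=\|u_x\|$ and $G(t)=e^{-t\partial_x^4}$. The $k$th Fourier coefficient of $\mathcal N(u,v)$ is at most $\frac12k^2|u|_1|v|_1$ in modulus. Summing $k^6e^{-2k^4t}$ over $k$, we obtain

$$
|G(t)\mathcal N(u,v)|_1\le K(t)\,|u|_1|v|_1,\qquad K(t)=Ct^{-7/8}e^{-t/2}.\tag{31}
$$

Define the stationary perturbation series by

$$
h^{(0)}(t)=\int_{-\infty}^tG(t-s)\,d\xi(s),\qquad h^{(i+1)}(t)=\sum_{l=0}^i\int_{-\infty}^tG(t-s)\,\mathcal N(h^{(l)},h^{(i-l)})\,ds.
$$

All moments of $|h^{(0)}|_1$ are bounded, because $\sum_kk^{-2}<\infty$. Since $K$ is integrable, induction shows the same for every $|h^{(i)}|_1$.

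Fix $m$ and put

$$
H=\sum_{i\le m}\gamma^ih^{(i)},\qquad M=\sum_{i\le m}|h^{(i)}|_1,\qquad X=|h-H|_1,\qquad\delta=|\gamma|.
$$

Here $h$ is a stationary solution driven by the same noise. Subtracting the equations for $h$ and $H$ gives, for $t\ge\tau$,

$$
X(t)\le e^{-(t-\tau)}X(\tau)+\int_\tau^tK(t-s)\left[\delta\,(X+2M)X+\delta^{m+1}M^2\right]ds.\tag{32}
$$

Let $T=\delta^{-1/2}$, and let $\mathcal G$ be the event on which

$$
\int_{-T-1}^{-T}(|h|_1+M)^4dt\le\delta^{-1}\qquad\text{and}\qquad\int_{-T-1}^0M^{32}dt\le\delta^{-1}.
$$

By (28) and Markov's inequality, $\mathcal G$ fails with probability at most $C_p\delta^p$, for every $p$.

On $\mathcal G$ there is a time $\tau\in[-T-1,-T]$ with $X(\tau)\le\delta^{-1/4}$. Put

$$
\psi(t)=\delta^{-1/4}e^{-(t-\tau)/4}+\delta^m.
$$

We claim that $X<2\psi$ on $[\tau,0]$ when $\delta$ is small. Suppose that equality first occurs at a time $t$. For $\tau\le s\le t$ we then have

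$$
X(s)\le4\delta^{-1/4},\qquad X(s)\le2e^{(t-s)/4}\psi(t).
$$

The function $K(t)e^{t/4}$ belongs to $L^1\cap L^{16/15}$. Hölder's inequality applied to (32) therefore gives

$$
X(t)\le\delta^{-1/4}e^{-(t-\tau)}+C\delta^{3/4}\psi(t)+C\delta^{m+15/16}\le(1+C\delta^{3/4})\,\psi(t).
$$

For small $\delta$ this is less than $2\psi(t)$, a contradiction. Hence $X(0)\le3\delta^m$ on $\mathcal G$ for small $\delta$.

On $\mathcal G$ it follows that $|O_n(h)-O_n(H)|\le C(1+M)^2\delta^m$ at time $0$. Off $\mathcal G$ we use (30) and the Cauchy–Schwarz inequality. Together these give

$$
W_n=\langle O_n(H)\rangle+O(\delta^m).
$$

For $\delta$ bounded away from zero, this estimate follows directly from (30).

The average $\langle O_n(H)\rangle$ is a polynomial in $\gamma$ with bounded coefficients. Its terms of degree at most $m$ do not change when $m$ is increased. Replacing $m$ by $m+1$ gives the expansion stated in the theorem.

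At fixed $N$, the same argument applies to every polynomial in the $h_k$. This justifies the Gaussian factorization used in equation (26), and so identifies the coefficients in equation (27). The symmetry $(\gamma,h)\to(-\gamma,-h)$ removes the terms of the wrong parity. Finally, $\sigma_1\ge1/12$ for all $N\ge2$, which gives the statement about the sign. $\square$

The bounds (28) and (30) also give tightness in the space of continuous functions and uniform integrability of $O_n$. Equation (27), with $N=\infty$, therefore holds for every limit point of the stationary laws as the cutoff is removed.

### 5.4. Skewness at Weak Coupling and at the Fixed Point

For $N=\infty$ we have $w=\pi^4/45$.

The terms of $\sigma_1$ with $a+b\le8$ add up to $0.093198$. For $c\ge9$, the terms with $a+b=c$ add up to at most $6c^{-6}$. This follows from $q\ge3c^2/4$ and $1/(ab)=(1/a+1/b)/c$. Hence $\sigma_1=0.09321\pm0.00002$.

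For $\sigma_2$ we use $q^2/P^2=\sum_ik_i^{-2}$ and the Fourier series of the Bernoulli polynomials $\mathsf B_n$:

$$
\sigma_2=\frac12\sum_{k_1+k_2+k_3=0}\frac1{k_1^4k_2^2k_3^2}=-\frac{4\pi^8}3\int_0^1\mathsf B_4\mathsf B_2^2\,dx=\frac{\pi^8}{14175}.
$$

Equation (27) becomes

$$
S=s_1\gamma+O(\gamma^3),\qquad W_2=w\left[1-a_1\gamma^2+O(\gamma^4)\right],
$$

with

$$
s_1=\frac{15\sigma_1}{w^{3/2}}=0.439,\qquad a_1=\frac{5(\sigma_2-3\sigma_1)}{2w}=0.450.\tag{33}
$$

This establishes equation (5).

These coefficients also determine a one-loop value at large scales. We use the fixed-dimension RG [14], with the system size as the renormalization scale [15]. Take the renormalized coupling

$$
u=\gamma^2(W_2/w)^3.
$$

In the original units, $u$ is proportional to $\lambda_0^2W_2^3/(D_0^2L^6)$. A fixed point of $u$ thus corresponds to the one-loop exponent $\chi=1$. Since $\gamma^2\propto L^3$,

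$$
L\frac{du}{dL}=3u\left[1-3a_1u+O(u^2)\right],\qquad|S|=s_1\sqrt u\,\left[1+O(u)\right].
$$

Truncation at one loop gives $u^*=1/(3a_1)=0.74$, and hence

$$
S\approx\mathrm{sgn}(\lambda_0)\,\frac{s_1}{\sqrt{3a_1}}=0.38\,\mathrm{sgn}(\lambda_0).\tag{34}
$$

The value $u^*$ is not small. Equation (34) is therefore an estimate and is not part of the theorem.

## 6. Discussion and Conclusion

The table compares our results, evaluated at the white-noise exponents and for $\lambda_0>0$, with earlier work.

| Quantity | Ref. [8] | Present work | Simulations [6, 7] |
|---|---|---|---|
| $S_{\rm steady}$, $d=1$ | $-0.0441$ | $0.38$ from (34); $0.53$ from (3) | $0.32\pm0.02$ |
| $\ln(S_{\rm steady}/S_{\rm flat})$, $d=1$ | – | $0.84$ at $\chi=1$; $0.79$ at $\chi=0.94$ | $0.85\pm0.09$ |
| $S_{\rm steady}$, $d=2$ | – | $0.13$ from (24) | $0.19\pm0.02$ |

The CRSOS model has a positive nonlinear coefficient, as quoted in [7], so the predicted and measured signs agree.

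Our results differ from those of Singha and Nandy [8] for two identifiable reasons. First, the vertex in their Fourier-space equation has the opposite sign to that in equation (6). Their negative value thus belongs to $\lambda_0<0$ in equation (1). Second, their sum omits the term of first order in $\lambda_0$. Their dominant contribution, called $W_3^{(2)}$ there, is the noise correction to that term. With their own renormalized propagators it equals one tenth of the omitted term. This explains why their value is smaller than ours by about an order of magnitude.

Equation (4) accounts for the larger skewness of the steady state compared with the growth regime. The two states share the same bulk statistics, but they cut off the variance and the third moment differently at long wavelengths. The resulting ratio contains no adjustable parameter and agrees with the simulations within their errors.

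We have not determined the exact large-scale skewness for white noise. The difference between $0.38$ and $0.53$ shows that the absolute value remains sensitive to the truncation. Likewise, the leading term of equation (3) is the same in both geometries, and at $\chi=1$ it lies far above the measured growth-regime value. Higher orders must therefore be important there, and the close agreement of equation (4) may be partly fortuitous.

Equations (3) and (4) can be tested where they are controlled, by integrating equation (1) with a noise spectrum $|k|^{3-\epsilon}$ at small $\epsilon$. The next analytical step is the bulk coefficient $\kappa$ in equation (19).
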